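\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Unique continuation and null controllability\\ for weakly degenerate parabolic equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
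\maketitle

\begin{abstract}
We consider the operator $\partial_t-\dv(A\nabla\,\cdot\,)$ in a planar Lipschitz domain. The bounded matrix $A$ may degenerate, with unbounded anisotropy, on an arbitrary compact set of Minkowski dimension less than two. Off this set it is Lipschitz, with polynomial bounds. We prove that if $A^{-1}\in L^p$ for some $p>3/2$, then the equation is null controllable in any time from any set of positive measure. It is also null controllable from any arc of the boundary, degenerate or not. The exponent $3/2$ is sharp. The proof combines a count of the nodal domains of random sums of eigenfunctions with a length--area argument.

\medskip\noindent{\bf Keywords:} degenerate parabolic equations; unique continuation; null controllability; spectral inequality; nodal domains

\noindent{\bf AMS Subject Classification:} 35K65; 93B05; 35B60; 35J70
\end{abstract}

\section{Introduction}
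A basic question in the control of degenerate diffusions is whether a control can act through the set where the diffusion vanishes. For $u_t-(x^\alpha u_x)_x=0$ with $0\le\alpha<1$, Cannarsa, Tort and Yamamoto \cite{CTY} proved approximate controllability from the degenerate endpoint. They left null controllability open, and related it to the problem of controlling from one side of an interior degeneracy.

In one space dimension both problems have been solved \cite{Gu,CFM}. In fact, for a bounded coefficient $a$, the weak degeneracy condition $1/a\in L^1$ is enough for null controllability \cite{MRR}.

In two dimensions the problem reads
\begin{equation}\label{P}
\begin{cases}
u_t-\dv(A(x)\nabla u)=\chi_\omega h&\text{in }\Omega\times(0,T)\\
u=0&\text{on }\partial\Omega\times(0,T)\\
u(\cdot,0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
and the available results concern particular geometries. The memoir \cite{CMV} treats a degeneracy in the direction normal to a smooth boundary. For $A=\operatorname{diag}(x_1^{\alpha_1},x_2^{\alpha_2})$ on a square, see \cite{AAF} for distributed controls and \cite{HMT} for controls on a degenerate side. An interior degenerate point is studied in \cite{YGZ}. Recently, Liu and Wu \cite{LW} found the optimal spectral inequality when $A$ is $\dist(x,\partial\Omega)^\alpha$ times a Lipschitz elliptic matrix and $\partial\Omega$ is $C^2$. They deduced null controllability from measurable sets for $\alpha<1$. These works use separation of variables, or a Carleman weight fitted to a model degeneracy. Neither tool is available when the degeneracy set is irregular and the behaviour of $A$ near it is not prescribed.

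In this paper we find the planar counterpart of the condition $1/a\in L^1$. Let $\Omega\subset\R^2$ be a bounded connected Lipschitz domain. Let $K$ be a compact set with $\partial\Omega\subset K\subset\overline\Omega$, and put $d(x)=\dist(x,K)$. We assume that $A$ is symmetric and locally Lipschitz in $\Omega\setminus K$, that $0<A\le I$ there, and that for some $\gamma,\kappa,C>0$
\begin{equation}\label{H1}\tag{H1}
|\{x\in\Omega:d(x)<\rho\}|\le C\rho^\gamma\quad(\rho>0),\qquad |A^{-1}|+|\nabla A|\le Cd^{-\kappa}.
\end{equation}
Here $\gamma$ may be arbitrarily small and $\kappa$ arbitrarily large. The set $K$ may be fractal, and it may cut $\Omega$ into infinitely many pieces. Our main result is the following.
\begin{quote}\em
If $A^{-1}\in L^p(\Omega)$ for some $p>3/2$, then \eqref{P} is null controllable for every $T>0$ and every set $\omega$ of positive measure. For each $p<3/2$ this is false, even for a scalar coefficient which degenerates at a single point.
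\end{quote}
More precisely, let $\langle f\rangle_B$ be the mean of $|f|$ over $\Omega\cap B$. Suppose that, for some $p>1$ and $\sigma\in[0,1]$,
\begin{equation}\label{H2}\tag{H2}
A^{-1}\in L^p(\Omega),\qquad \langle A\rangle_B\,\langle A^{-1}\rangle_B^{1-\sigma}\le C\quad\text{for all discs $B$ centred in }\Omega .
\end{equation}
The second condition is void for $\sigma=1$, and is Muckenhoupt's $A_2$ condition for $\sigma=0$. We show that the critical exponent is $p=1+\sigma/2$ (Theorems \ref{null} and \ref{sharp}). To our knowledge, no earlier result allows a general degeneracy set or identifies this threshold.

The proof rests on the principle that, in the plane, fast growth of a real solution forces many nodal domains. This principle, and the use of planarity in unique continuation, appear in \cite{NPS,LMNN,BCG}. To apply it to sums of eigenfunctions we average over random projections of a vector solution, as in the Cartan--Ahlfors theory of holomorphic curves. We count only prominent peaks, in the spirit of \cite{BP}. This count gives a bound which is roughly linear in the spectral parameter, just too weak for null controllability. The gain of a power comes from a cancellation: in a square away from $K$, almost as many nodal domains leave as enter.

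The paper is organized as follows. Section \ref{s2} contains the main energy estimate. In section \ref{s3} we turn it into quantitative unique continuation. Section \ref{s4} gives the controllability results and the counterexample.

\section{An energy estimate on sublevel sets}\label{s2}
Write $|\nabla u|_A^2=A\nabla u\cdot\nabla u$, summing over components if $u$ is vector valued. Let $H^1_{A,0}$ be the completion of $C_c^\infty(\Omega)$ for the form $\int|\nabla u|_A^2$. By H\"older's inequality it embeds in $W_0^{1,2p/(p+1)}(\Omega)$, hence compactly in $L^2(\Omega)$. We denote by $L$ the associated positive self-adjoint operator.

In sections \ref{s2} and \ref{s3} we assume \eqref{H1} and \eqref{H2} with $1+\sigma/2<p<\infty$. We fix $q\in(1,p)$ such that
\[
\vartheta:=1-\frac1q-\frac{\sigma}{2p}>0 .
\]
Let $M$ be the Hardy--Littlewood maximal function of $\chi_\Omega|A^{-1}|$, and let $\Phi(s)=s\log(2+s)$. Then $M\in L^p$, $\Phi(M)\in L^q(\Omega)$, and $\Phi(st)\le C\Phi(s)\Phi(t)$.

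\begin{example}\label{ex}
Up to a constant factor, $A=\operatorname{diag}(d^{\alpha_1},d^{\alpha_2})$ satisfies our assumptions with $\sigma=1$ if $0\le\alpha_i<2\gamma/3$. If $F$ is compact and Ahlfors regular of dimension $s<2$, then $A=\dist(x,F)^\alpha I$ satisfies them with $\sigma=0$ in the whole range $0\le\alpha<2-s$.
\end{example}

\emph{Until Theorem \ref{spec}, we also assume that $A$ is smooth and positive definite on $\overline\Omega$.} Constants will depend on $A$ only through the bounds in \eqref{H1} and \eqref{H2}. The parameter $\Lambda$ is always large.

Away from $K$ we use isothermal coordinates. Let $\rho$ be small and $d(y)\ge\rho$. After a linear change of variables of polynomial size in $1/\rho$, the matrix $A/\sqrt{\det A}$ is close to $I$ in Lipschitz norm on a unit disc. The Korn--Lichtenstein theorem (see \cite[Chapter 15]{AIM}) then gives a smooth \emph{chart} on $B(y,\rho^{\kappa_1})$ in which $-\dv(A\nabla v)=f$ becomes
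\begin{equation}\label{chart}
-\dv(a\nabla v)=\mathsf j f,\qquad a=\sqrt{\det A},
\end{equation}
where $\mathsf j$ is a Jacobian. For a fixed exponent $\kappa_1$, the following are bounded by $\rho^{-\kappa_1}$: the $C^{1,3/4}$ norms of the chart and of its inverse, the functions $1/a$, $|\nabla a|$, $1/\mathsf j$, and the $C^{3/4}$ norm of $\mathsf j$.

A \emph{cell} $Q$ is a set which is a closed square in some chart. We write $tQ$ for its concentric dilate in that chart, and $Q^+=(1+2\Lambda^{-1/2})Q$.

\subsection{Statement of the estimate}
Let $U\in H_0^1(\Omega;\R^n)$ satisfy
\begin{equation}\label{U}
-\dv(A\nabla U)=SU,\qquad \|S\|\le\Lambda,\qquad \max|U|=1,
\end{equation}
where $S$ is a constant matrix. No constant will depend on $n$. Suppose that $|U(x_0)|\le e^{-N}$, where $x_0\in\Omega$ and $1\le N\le\Lambda$. For $0<\eta\le1$ define
\[
D_\eta(x)=e^{-N}+\inf_\Gamma\int_\Gamma\big(|\nabla U|+\eta^{-1}|A\nabla U|\big)\,ds,
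\]
where $\Gamma$ runs over the polygonal paths from $x_0$ to $x$ in $\Omega$. The sets $\{D_\eta<\lambda\}$ are connected, and
\begin{equation}\label{D}
|U|\le D_1\le D_\eta\le D_1/\eta,\qquad |\nabla D_\eta|\le\big(|A^{-1}|^{1/2}+\eta^{-1}|A|^{1/2}\big)|\nabla U|_A .
\end{equation}

Fix a level $\lambda\in[e^{-N},1]$. Let $\xi=(\xi',\xi_0)$ be a standard Gaussian vector in $\R^n\times\R$, and set
\[
W=(U,-\lambda),\qquad u=U\cdot\xi',\qquad w=W\cdot\xi=u-\lambda\xi_0,\qquad f=SU\cdot\xi',\qquad \pi_\lambda=\frac{|U|}{|W|}.
\]
For a cell $Q$, let $z(Q)$ be the number of zeros of $w$ on $\partial Q$. An \emph{arc} is a component $J$ of $\partial Q\setminus\{w=0\}$. We call $J$ \emph{outgoing} if some path starts on $J$, runs in $Q^+\setminus Q$ without meeting $\{w=0\}$, and ends at a point where
\[
|w|>\max\big(2\sup\nolimits_J|w|,\,40\lambda\big).
\]
Let $o(Q)$ be the number of outgoing arcs. The \emph{defect} of $Q$ is
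\[
\df(Q)=\Big(\E\big[\tfrac12z(Q)-o(Q)\big]\Big)^+ .
\]
A finite, possibly empty, family $\cQ$ of cells is \emph{admissible} if the sets $Q^+$ are pairwise disjoint and do not meet $\{D_1<\lambda\}$. We put $\Omega_\cQ=\Omega\setminus\bigcup_{\cQ}Q$.

\begin{theorem}\label{energy}
For every admissible family $\cQ$ and every $\eta\in(0,1]$,
\begin{equation}\label{main}
\frac1{\lambda^2}\int_{\{D_\eta<\lambda\}}|\nabla U|_A^2\le C\eta\Big(1+\sum_{Q\in\cQ}\df(Q)+\Lambda\log^2\Lambda\int_{\Omega_\cQ}\Phi(M)\pi_\lambda\Big)+C\Lambda\int_{\Omega_\cQ}\pi_\lambda .
\end{equation}
\end{theorem}

The estimate is useful because the defect is small on average. Take a disc of radius $10\ell$ in a chart, with $\ell\le\rho^{2\kappa_1}$, and rescale it to $B_{10}=B(0,10)$. By \eqref{chart},
\begin{equation}\label{loc}
|\Delta W|\le\Lambda|W|+|\nabla W|,\qquad e^{-\Lambda}\le\lambda\le|W|\le2\qquad\text{in }B_{10}.
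\end{equation}

\begin{proposition}\label{defect}
Assume \eqref{loc}. Let $Q$ be a unit square whose centre is uniformly distributed in $B_1$ and whose orientation is uniformly distributed. Then the mean of $\df(Q)$ is at most $C\Lambda^{0.999}$.
\end{proposition}

\subsection{Proof of Proposition \ref{defect}}
We identify $\R^2$ with $\mathbb C$ and set $\tau=\sqrt\Lambda$, $F=(\partial W,\tau W)$. By \eqref{loc} and interior estimates,
\[
|\bar\partial F|\le C\tau|F|,\qquad \big|\log|F|\big|\le C\Lambda\qquad\text{in }B_9 .
\]

\begin{lemma}\label{psi}
There is a smooth function $\psi$ on $B_8$ such that
\[
\big|\psi-\log|F|\big|\le C\tau,\qquad \Delta\psi\ge-C\Lambda,\qquad \|\Delta\psi\|_{L^1(B_8)}\le C\Lambda .
\]
If $k=2\partial\psi$ and $\cE=(|\partial F-kF|+|\bar\partial F|)/|F|$, then $\|\cE\|_{L^2(B_8)}\le C\tau$. Moreover,
\begin{equation}\label{logder}
\int_{B_5}\frac{|\nabla W|}{|W|}\le C\Lambda^2 .
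\end{equation}
\end{lemma}
\begin{proof}
Let $\alpha=\langle\partial F,F\rangle/|F|^2$ and $\beta=\langle\bar\partial F,F\rangle/|F|^2$, so that $|\beta|\le C\tau$. Differentiation gives
\[
2\partial\log|F|=\alpha+\bar\beta,\qquad
\bar\partial\alpha-\partial\beta=\mu:=\frac{|\partial F-\alpha F|^2-|\bar\partial F-\beta F|^2}{|F|^2}\ge-C\Lambda .
\]
Hence $\Delta\log|F|=2\mu+4\re\partial\beta$. Testing with a cutoff, we get $\int_{B_8}|\mu|\le C\Lambda$. Thus $|\partial F-\alpha F|/|F|$ has $L^2(B_8)$ norm at most $C\tau$. Let $\psi_1=4\re\partial\Delta^{-1}(\chi_{B_8}\beta)$, where $\Delta^{-1}$ is the Newton potential. Then $\|\psi_1\|_\infty+\|\nabla\psi_1\|_2\le C\tau$, and $\psi=\log|F|-\psi_1$ has the stated properties.

In particular $\int_{B_6}|\nabla\log|F||\le C\Lambda$. Let $l=1+\Lambda+\log|W|\in[1,2\Lambda]$, and note that $\nabla W\cdot\nabla(lW/|W|)\ge|\nabla W|^2/|W|$. Multiply $\Delta W$ by $\phi\, lW/(|W||F|)$, with a cutoff $\phi$ supported in $B_6$, and integrate by parts. This gives $\int_{B_5}|\nabla W|^2/(|W||F|)\le C\Lambda^2$. Since $|\nabla W|\le\tau|W|+C|\nabla W|^2/|F|$, we obtain \eqref{logder}.
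\end{proof}

The next lemma improves the bound $\Delta\psi\ge-C\Lambda$ on average.

\begin{lemma}\label{flux}
For every unit square $Q\subset B_2$ we have $\int_Q\Delta\psi\ge-C\Lambda^{1-1/500}$.
\end{lemma}
\begin{proof}
We first show that, for every harmonic polynomial $P$ of degree at most two, every $y\in B_3$ and every $r\in[\Lambda^{-1},1]$,
\begin{equation}\label{max}
(\psi+P)(y)\le\max_{r/2\le|x-y|\le r}(\psi+P)+C\Lambda^{2/3}.
\end{equation}
After a rotation, $P=P_1(x_1)+P_2(x_2)$ with $P_1$ convex. Let $x_1^*$ minimize $P_1$ on $[-8,8]$, and put $s=x_1-x_1^*$. With $m=C_1\Lambda^{2/3}$, set
\[
\varphi=P+ms^2+\sqrt{1+m^2s^2}.
\]
The last term handles the critical point of $P$; a similar device is used in \cite{IS}. In $B_8$ we have $|\varphi-P|\le Cm$, $\Delta\varphi\ge2m$ and $|\nabla\varphi|^2+\Delta\varphi\ge cm^2$. For real $v\in C_c^\infty(B_8)$, H\"ormander's inequality $\int|\bar\partial G|^2e^{2\varphi}\ge\frac12\int\Delta\varphi\,|G|^2e^{2\varphi}$ applies to $G=\partial v$. An integration by parts gives $\int|\nabla v|^2e^{2\varphi}\ge\int(|\nabla\varphi|^2+\Delta\varphi)v^2e^{2\varphi}$. Therefore
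\[
\int|\Delta v|^2e^{2\varphi}\ge c\int\big(m|\nabla v|^2+m^3v^2\big)e^{2\varphi}.
\]
Apply this to the components of $W$, cut off between the radii $r/2$ and $r$. For $C_1$ large, \eqref{loc} yields
\[
\|e^\varphi F\|_{L^2(B(y,r/2))}\le C\Lambda^2\|e^\varphi F\|_{L^2(B(y,r)\setminus B(y,r/2))}.
\]
Since $\Delta(\psi+P)\ge-C\Lambda$, the value $(\psi+P)(y)$ exceeds the mean over $B(y,1/(2\Lambda))$ by at most $C$. Jensen's inequality now gives \eqref{max}.

Next let $\epsilon=\Lambda^{-1/100}$, and let $\psi_\epsilon$ be a radial mollification of $\psi$ at scale $\epsilon$. Then $\psi\le\psi_\epsilon+C\Lambda\epsilon^2$. Fix $x\in B_2$ and $B=B(x,\sqrt\epsilon)$, and let $H$ be harmonic in $B$ with boundary values $\psi_\epsilon$. As $|\Delta\psi_\epsilon|\le C\Lambda\epsilon^{-2}$, we have $|\psi_\epsilon-H|\le C\Lambda\epsilon^{-2}\dist(\cdot,\partial B)$.

Let $y$ maximize $\psi-H+\Lambda\epsilon^2|\cdot-x|^2$ on $\overline B$, and suppose that $\dist(y,\partial B)>\epsilon^4$. Then $|\nabla^3H|\le C\Lambda\epsilon^{-12}$ on $B(y,\epsilon^{15})$. Let $P$ be the sum of the Taylor polynomials at $y$ of $-H$, to order two, and of $\Lambda\epsilon^2|\cdot-x|^2$, to order one. On the annulus in \eqref{max} with $r=\epsilon^{15}$,
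\[
\psi+P\le(\psi+P)(y)-\tfrac14\Lambda\epsilon^{32}+C\Lambda\epsilon^{33}.
\]
This contradicts \eqref{max}, because $\Lambda\epsilon^{32}=\Lambda^{0.68}$. Hence $y$ is within $\epsilon^4$ of $\partial B$, and so $\psi(x)\le H(x)+C\Lambda\epsilon^2$.

We have proved that $\psi\le\psi*\nu+C\Lambda\epsilon^2$ in $B_2$. Here $\nu$ is a radial probability measure, supported in $B_{2\sqrt\epsilon}$, with second moment $m_2\asymp\epsilon$. Take $\phi\in C_c^\infty(Q)$ with $0\le\phi\le1$ and $|\nabla^4\phi|\le C\epsilon^{-4/5}$, equal to $1$ at distance $\ge\epsilon^{1/5}$ from $\partial Q$. Then
\[
-C\Lambda\epsilon^2\le\int\psi\,(\phi*\nu-\phi)=\frac{m_2}4\int\phi\,\Delta\psi+O(\Lambda\epsilon^{6/5}).
\]
Thus $\int\phi\,\Delta\psi\ge-C\Lambda\epsilon^{1/5}$. The same bound holds for $\int_Q(1-\phi)\Delta\psi$ by Lemma \ref{psi}.
\end{proof}

\begin{lemma}\label{zeros}
Let $Y$ be a nonvanishing smooth real vector function on a compact interval $I$, and let $b>0$. The expected number of zeros of $Y\cdot\xi$ is at most
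\[
1+\frac{b|I|}\pi+C\int_I\frac{|Y''+b^2Y|}{|Y'|+b|Y|}.
\]
\end{lemma}
\begin{proof}
Almost surely the zeros are simple and interior. Appending the components $\epsilon(\cos bt,\sin bt)$ and using Fatou's lemma, we may assume that $Y$ and $Y'$ are everywhere linearly independent. Let $X=Y'+ibY$. The argument of $X\cdot\xi$ crosses $\pi\mathbb Z$ exactly at the zeros of $Y\cdot\xi$, and always upwards. Its derivative is $b+\im[(Y''+b^2Y)\cdot\xi/X\cdot\xi]$. So it suffices to show that $|\E[\xi/X\cdot\xi]|\le C/|X|$. Up to a unimodular factor and a rotation of $\xi$, we have $X\cdot\xi=s_1\xi_1+is_2\xi_2$ with $s_1,s_2>0$. In this case the expectation equals $(1,-i,0,\dots,0)/(s_1+s_2)$.
\end{proof}

We can now prove the proposition. Put $H(x)=C\Lambda+C\int_{B_8}|\Delta\psi(y)||x-y|^{-3/2}dy$. The Riesz decomposition of $\psi$ gives, in $B_6$,
\[
|k|\le H,\qquad |k(x)-k(x')|\le|x-x'|^{1/2}\big(H(x)+H(x')\big).
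\]
Let $H^*$ be the maximal function of $\chi_{B_6}(H+\tau\cE)$, so that $\|H^*\|_{5/4}\le C\Lambda$. Define
\[
\cR=\Lambda^{0.99}+H^*\chi_{\{H^*>\Lambda^{1.01}\}},\qquad\text{so that}\qquad\|\cR\|_{L^{9/8}(B_2)}\le C\Lambda^{1-1/900}.
\]
On $\partial Q$, let $\nu$ be the outer normal, $W'$ the tangential derivative, and $\Theta=|F|/(|W'|+\tau|W|)\ge c$. Divide the sides of $Q$ into equal segments $I$ of length $h\asymp\Lambda^{-0.98}$. Let $z_I$ count the zeros in $I$, and $o_I$ the outgoing arcs contained in $I$. We claim that
\begin{equation}\label{seg}
\E\big[\tfrac12z_I-o_I\big]\le-\frac1{2\pi}\int_I\partial_\nu\psi+C\int_I\cR\,\Theta .
\end{equation}
Since $h\Lambda^{0.99}\ge1$, additive constants can be absorbed in the last term.

Call $I$ \emph{regular} if it contains a point $x_I$ with $H^*(x_I)\le\Lambda^{1.01}$ and $|k(x_I)|\ge\Lambda^{0.99}$. If $I$ is not regular, then $|k|+\cE\le C\cR$ on $I$. Hence $|\partial_\nu\psi|\le C\cR$ and $|W''|\le C\cR|F|$, and \eqref{seg} follows from Lemma \ref{zeros} with $b=\tau$.

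Let $I$ be regular. We show that $W$ is close to a plane wave near $I$. Use the complex coordinate $\zeta$ centred at $x_I$. Put $k_I=k(x_I)$, $G=e^{-k_I\zeta}F$ and $\delta=\Lambda^{-0.46}$. In $B_{10h}$,
\begin{equation}\label{G}
\frac{|\nabla G|}{|G|}\le C(\cE+|k-k_I|)\le C\Lambda^{-0.49}\big(H+\tau\cE+\Lambda^{1.01}\big).
\end{equation}
The right-hand side has mean at most $C\Lambda^{0.52}$. So there are a vector $G_0\ne0$ and a circle, of radius between $8h$ and $10h$, on which $|G-G_0|\le C\delta|G_0|$. Subtract from $G$ the Cauchy transform of $\bar\partial G$ over the enclosed disc. It is bounded by $C\tau h\sup|G|\le\delta\sup|G|$, and the difference is holomorphic. By the maximum principle, $|G-G_0|\le C\delta|G_0|$ in $B_{8h}$.

Let $\mathbf c$ be the first block of $G_0$, and let $R=W-2\re(\mathbf c\,e^{k_I\zeta}/k_I)$. Then $\partial R$ is the first block of $e^{k_I\zeta}(G-G_0)$, and $|R|\le C|G_0||e^{k_I\zeta}|$. Integrate $\nabla R$ over a length $h$ in the direction $-\bar k_I$. Since $|k_I|h\ge c\Lambda^{0.01}$, we get
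\begin{equation}\label{R}
|k_I||R|+|\nabla R|\le C\delta|G_0||e^{k_I\zeta}|\qquad\text{in }B_{7h}.
\end{equation}
In particular $\tau|W(x_I)|\le C\tau|G_0|/|k_I|$, so that $|\mathbf c|\ge|G_0|/2$.

\emph{Zeros.} On $I$ write $\zeta=i\nu t$ and $k_I\zeta=(b_1+ib)t$. Then $b=\partial_\nu\psi(x_I)$. Let $Y=e^{-b_1t}W$. The plane wave contributes nothing to $Y''+b^2Y$. Thus \eqref{G} and \eqref{R} give
\[
|Y''+b^2Y|\le C\big(\cE+|k-k_I|+\delta|k_I|\big)|G_0|\le C\Lambda^{-0.4}\cR\,|G_0| .
\]
With $b'=\max(|b|,\Lambda^{0.99})$ we also have $|Y'|+b'|Y|\ge c\Lambda^{-0.02}|G_0|/\Theta$. Lemma \ref{zeros}, applied with $b'$, yields
\begin{equation}\label{zI}
\E z_I\le\frac{h|b|}\pi+C\int_I\cR\,\Theta .
\end{equation}

\emph{Outgoing arcs.} Suppose that $b\ge\Lambda^{0.99}$. By \eqref{R} and the embedding $W^{1,4}\subset L^\infty$,
\[
\E\sup_{B_{7h}}|k_Ie^{-k_I\zeta}R\cdot\xi|\le C\delta|k_I|h|G_0|\le C\Lambda^{-0.43}|G_0| .
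\]
Hence, with probability at least $1-C\Lambda^{-0.2}$, we have $|\mathbf c\cdot\xi|\ge\Lambda^{-0.2}|G_0|$ and
\[
|w-\re\Psi|\le|\Psi|/10\quad\text{in }B_{7h},\qquad\text{where }\Psi=2(\mathbf c\cdot\xi)e^{k_I\zeta}/k_I .
\]
There are $hb/\pi+O(1)$ points of $I$ where $\Psi$ is real, and the signs of $w$ alternate at them. Except for the first and the last, they lie in distinct arcs contained in $I$. From such a point move a distance $3h$ in the direction $\bar k_I$. This path leaves $Q$, because $b>0$. Along it $\Psi$ stays real and is multiplied by $e^{3|k_I|h}$. On $I$, the modulus $|\Psi|$ varies at most by the factor $e^{|k_I|h}$, and $|\Psi(x_I)|\ge\Lambda^{-2}\lambda$. So all these arcs are outgoing. We conclude that, for any value of $b$,
\[
\E o_I\ge hb^+/\pi-Ch\Lambda^{0.99}.
\]
By \eqref{G}, $|b-\partial_\nu\psi|\le C\cR$ on $I$. Together with \eqref{zI}, this proves \eqref{seg}.

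Summing \eqref{seg} and using Lemma \ref{flux}, we find $\df(Q)\le C\Lambda^{1-1/500}+C\int_{\partial Q}\cR\,\Theta$. At a fixed point, the derivative of $W$ in the direction of angle $\theta$ has norm at least $|\nabla W||\cos(\theta-\theta_0)|/\sqrt2$, for some $\theta_0$. So the mean of $\Theta$ over directions is at most $C\log(2+|\nabla W|/|W|)$. By \eqref{logder}, this function has $L^9(B_2)$ norm at most $C\log\Lambda$. By H\"older's inequality, the mean of $\int_{\partial Q}\cR\,\Theta$ is at most $C\Lambda^{1-1/900}\log\Lambda$. This proves Proposition \ref{defect}. \qed

\subsection{Proof of Theorem \ref{energy}}
A \emph{cap} of a function $v$ is a component $O\Subset\Omega$ of some set $\{|v|>t\}$, $t>0$, such that $\max_O|v|=2t$. Distinct caps are disjoint, since nested caps would have different levels and the inner one would have the larger maximum.

\begin{lemma}\label{cap}
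If $-\dv(A\nabla v)=Vv$ on a cap $O$ of a smooth function $v$, then $\int_O\Phi(M|V|)\ge c$.
\end{lemma}
\begin{proof}
Let $\mathsf G$ be the Green function of $L$. Fix $x\ne y$, and put $t=\mathsf G(x,y)$ and $r=|x-y|$. Let $\phi=\min(\mathsf G(\cdot,y),t)$, extended by zero. Then $\int|\nabla\phi|_A^2=t$. By the maximum principle, each circle $\partial B(y,s)$ with $s<r$ contains a point where $\phi=t$. So $t$ is at most the mean of $\phi$ on this circle plus the integral of $|\nabla\phi|$ along it. Bound the mean by radial integration, and average over $s\in(r/2,r)$. This gives
\[
t\le C\int_{|x'-y|>r/2}\frac{|\nabla\phi(x')|}{|x'-y|}\,dx'\le C\sqrt t\,\Big(M(y)\log\frac Cr\Big)^{1/2}.
\]
Hence $\mathsf G(x,y)\le CM(y)\log(C/|x-y|)$.

Now let $x$ be a maximum point of $|v|$ in $O$. By the maximum principle, $1\le2\int_O\mathsf G(x,y)|V(y)|\,dy$. We conclude by the elementary inequality $s\log(C/r)\le C_\epsilon\Phi(s)+\epsilon/r$, with $\epsilon$ small.
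\end{proof}

\begin{lemma}\label{count}
Let $\mathcal C$ be the number of caps of $w$ which lie in $\Omega_\cQ$ and on which $|w|\ge\lambda$. Then
\[
\E\,\mathcal C\le C+C\Lambda\log^2\Lambda\int_{\Omega_\cQ}\Phi(M)\pi_\lambda .
\]
\end{lemma}
\begin{proof}
Let $V=|f/w|$. By Lemma \ref{cap}, $\mathcal C$ is at most $C$ times the integral of $\Phi(M)\Phi(V)$ over the union of these caps. At a given point, $X=w/|W|$ is a standard Gaussian. Regressing $f$ on $w$ gives $V\le\Lambda\pi_\lambda(1+|X'/X|)$, with a standard Gaussian $X'$ independent of $X$. Hence
\begin{equation}\label{gauss}
\E\big[\Phi(V);\,|X|\ge\delta\big]\le C\Lambda\pi_\lambda\log^2(\Lambda/\delta)\qquad(0<\delta<1).
\end{equation}
On the caps we only know that $|X|\ge e^{-\Lambda}/2$. We must show that very small values of $X$ contribute little.

\emph{An exceptional set.} Let $\rho=\Lambda^{-C_0}$. The letter $P$ denotes powers of $\Lambda$, changing from line to line, whose exponents depend only on $C_0$ and the data. By \eqref{logder}, used in charts, $\int_{\{d>\rho\}}|\nabla W|/|W|\le P$. Let $\mathcal X$ be the set where $d<2\rho$, or $M>1/\rho$, or the maximal function of $\chi_{\{d>\rho\}}|\nabla W|/|W|$ exceeds $P/\rho$. Then $|\mathcal X|\le C(\rho^\gamma+\rho)$. Fix $C_0$ so that $\int_{\mathcal X}\Phi(M)\le\Lambda^{-3}$.

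Let $y\notin\mathcal X$. On a suitable circle about $y$, of radius comparable to $1/P$, the integral of $|\nabla W|/|W|$ is less than $1/100$. In the enclosed disc, $W$ differs from the $A$-harmonic extension of its boundary values by at most $\sup|W|/100$. So $|W-W(y)|\le|W(y)|/10$ in that disc. By \eqref{chart} and interior estimates, $\|W\|_{W^{2,8}}\le P|W(y)|$ on a disc of radius $1/P$ about $y$ in the chart.

Let $r=\Lambda^{-C_1}$, where $C_1$ is large compared with all exponents of $P$. By \eqref{gauss}, the points where $|X|\ge r^{10}$ give the main term of the lemma, and the points of $\mathcal X$ contribute $O(1)$. The points where $|f|\le\Lambda^{-2}|W|$ also contribute $O(1)$, because there $\Phi(V)\le C/(\Lambda|X|)$. Call the remaining points of the caps \emph{residual}.

\emph{Residual points.} Cover $\Omega\setminus\mathcal X$ by chart discs $B_i=B(y_i,r^{3/2})$ with $y_i\notin\mathcal X$ and $\sum|B_i|\le P$. Fix $i$, work in the chart, and normalize $|W(y_i)|=1$. Write
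\[
w=\zeta w_0+w_1,\qquad w_0=W\cdot W(y_i),\qquad \zeta=\xi\cdot W(y_i),
\]
and correspondingly $f=\zeta f_0+f_1$. Then $|w_0-1|\le1/10$, and $\zeta$ is a standard Gaussian independent of $(w_1,f_1)$. Let $Z=1+\|(w_1,f_1)\|_{C^{1,3/4}}$, the norm being taken on the disc of radius $1/P$. By the Sobolev embedding, $\E Z^8\le P$. The function $v=w_1/w_0$ satisfies
\[
-\dv(aw_0^2\nabla v)=\phi:=\mathsf j\,(w_0f_1-w_1f_0)=\mathsf j\,(w_0f-wf_0).
\]

Suppose that $y\in B_i$ is residual. Then $|w(y)|\le2r^{10}$, so $|\zeta|\le CZ$ and $\|w\|_{C^{1,3/4}}\le PZ$. It follows that $|\nabla w(y)|\le PZr^2$. Otherwise $|w|$ would increase by more than $r^5/2$ along a segment of length $r^3$ starting at $y$, whereas $|w|<2|w(y)|$ on the cap. Thus $y$ belongs to
\[
\mathcal Y=\{x\in B_i:\ |\nabla v(x)|\le PZr^2,\ |\phi(x)|\ge1/P\},
\]
a set which does not depend on $\zeta$.

We claim that $|\mathcal Y|\le PZr^{1/4}|B_i|$. Take $y_0\in\mathcal Y$. In $B(y_0,r)$ we have $|\nabla v|\le PZr^{3/4}$. So $\Delta v=\alpha+O(PZr^{3/4})$ there, for a constant $\alpha$ with $|\alpha|\ge1/P$. Subtracting the Newton potential of the error changes $\nabla v$ by at most $PZr^{7/4}$. What remains is a harmonic vector field with divergence $\alpha$, bounded by $PZr^{3/4}$. By Taylor's formula, on $B(y_0,2r^{3/2})$ the field $\nabla v$ is within $PZr^{7/4}$ of an affine field with divergence $\alpha$. So $\mathcal Y$ lies in a strip of width $PZr^{7/4}$, which proves the claim.

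At residual points, $\Phi(M)\Phi(V)\le PZ^2/|w|$ and $|w|\ge e^{-\Lambda}/2$. Integrating first in $\zeta$, we see that their total contribution is at most $Pr^{1/4}\le1$.
\end{proof}

We turn to the topological part of the proof. By Sard's theorem, almost surely $\Sigma=\{w=0\}$ is a finite union of disjoint smooth Jordan curves in $\Omega$. These curves are transversal to the sides of the cells and avoid their corners. Let $b$ be the number of components of $\mathbb S^2\setminus\Omega$, where $\mathbb S^2=\R^2\cup\{\infty\}$, and put
\[
\cN=b+\mathcal C+\sum_{Q\in\cQ}\big(\tfrac12z(Q)-o(Q)+2\big).
\]
A set is called \emph{plain} if it is contained in $\Omega_\cQ\cap\{|w|\le40\lambda\}$. By a \emph{tree} we mean a finite polygonal tree $\cT\subset\{D_1<\lambda\}\cap\{|w|\le20\lambda\}$ which meets $\Sigma$ transversally, away from its vertices. Its \emph{faces} are the components of $\mathbb S^2\setminus(\cT\cup\Sigma)$ adjacent to $\cT$. Its \emph{chords} are the open arcs among the components of $\Sigma\setminus\cT$. Since $\mathbb S^2\setminus\cT$ is a disc, each chord separates it. So $m$ chords give $m+1$ faces, and the graph with the faces as vertices and the chords as edges has no cycles.

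\begin{lemma}\label{faces}
We have $\cN\ge0$, and every tree has at most $\cN$ faces which are not plain.
\end{lemma}
\begin{proof}
Suppose that $\cT$ has $m$ chords and $n_0$ non-plain faces. The complement of $\cT\cup\bigcup Q$ is a sphere with $\#\cQ+1$ holes. In it, $\Sigma$ consists of closed curves and of $m+\frac12\sum z(Q)$ arcs. Call \emph{pieces} those components of the complement of $\cT\cup\Sigma\cup\bigcup Q$ which are adjacent to a hole. Each cut along an arc raises the Euler characteristic by one. So there are at least $m+\frac12\sum z(Q)+1-\#\cQ$ pieces. Discard the $m+1-n_0$ plain faces. At least
\[
n_0+\tfrac12\sum z(Q)-\#\cQ
\]
pieces remain.

At most $b$ of them meet $\mathbb S^2\setminus\Omega$. At most $\sum(z(Q)-o(Q)+1)$ of them are adjacent to an arc which is not outgoing. Let $O$ be any other remaining piece. Either $O$ is a non-plain face which touches no cell, or $O$ touches a cell and all its adjacent arcs are outgoing. In the second case the paths issuing from these arcs stay in $O$, by admissibility. In both cases
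\[
\max\nolimits_{\overline O}|w|>\max\big(40\lambda,\ 2\max\nolimits_{\partial O}|w|\big).
\]
So $O$ contains a cap counted by $\mathcal C$. Comparing the two counts gives $n_0\le\cN$. The same argument without a tree gives $\cN\ge0$.
\end{proof}

Let $\mathcal G$ be the open set of points which can be joined to $x_0$ by a polygonal path $\Gamma\subset\{D_1<\lambda\}$ such that
\begin{equation}\label{path}
|u(x_0)|+\int_\Gamma\big(|\nabla u|+\eta^{-1}|A\nabla u|\big)\,ds<10\lambda .
\end{equation}
It depends only on $\xi'$, and $|u|<10\lambda$ on it. The \emph{flux} of a subset of $\Sigma$ is the integral over it of $|\nabla u|_A^2/|\nabla u|$. Put $\mathcal I=\int_{\Omega_\cQ\cap\{|w|\le40\lambda\}}|f|$.

\begin{lemma}\label{level}
If $|\xi_0|\le10$, then the flux of $\Sigma\cap\mathcal G$ is at most $C(\eta\lambda\cN+\mathcal I)$.
\end{lemma}
\begin{proof}
Given finitely many points of $\Sigma\cap\mathcal G$, join them to $x_0$ by paths satisfying \eqref{path}. Extend the paths slightly, put them in general position, and open all cycles by deleting short segments away from $\Sigma$. This gives a tree which crosses $\Sigma$ arbitrarily close to each of the points.

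First take one point on each curve of $\Sigma$ which meets $\mathcal G$. Every non-plain component of $\mathbb S^2\setminus\Sigma$ bordering such a curve contains a non-plain face. By Lemma \ref{faces} there are at most $\cN$ of these components. The adjacency graph of the components has no cycles. So at most $\cN$ of the curves meeting $\mathcal G$ separate two non-plain components; call them \emph{essential}. Each other curve meeting $\mathcal G$ borders a plain component. The conormal derivative of $w$ has one sign on the boundary of a component. By the divergence theorem, these other curves have total flux at most $\mathcal I$.

Let $\mathcal F$ be the flux of the part of the essential curves lying in $\mathcal G$. In this part choose $m\ge\mathcal F/(41\eta\lambda)-\cN$ points, such that each of the $m$ arcs between cyclically consecutive points has flux greater than $40\eta\lambda$. The corresponding tree satisfies $\int_\cT|A\nabla u|\,ds\le10m\eta\lambda$. By the divergence theorem, the chords bordering a plain face have total flux at most $\mathcal I+20m\eta\lambda$. The other chords separate two non-plain faces, so there are at most $\cN$ of them. At least $m-\cN$ of our arcs contain no such chord. Hence
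\[
40\eta\lambda(m-\cN)\le\mathcal I+20m\eta\lambda .
\]
This bounds $m$, and therefore $\mathcal F$, as required.
\end{proof}

By the coarea formula, Lemma \ref{level} and $\cN\ge0$,
\[
\E\int_{\mathcal G}|\nabla u|_A^2\le C\lambda\big(\eta\lambda\,\E\cN+\E\mathcal I\big).
\]
If $D_\eta(x)<\lambda$, then Markov's inequality shows that $x\in\mathcal G$ with probability at least $0.9$. Since $\E|\nabla u(x)|_A^4\le3|\nabla U(x)|_A^4$, it follows that
\[
\E\big[|\nabla u(x)|_A^2;\,x\in\mathcal G\big]\ge(1-\sqrt{0.3})\,|\nabla U(x)|_A^2 .
\]
Regressing $f$ on $w$ gives $\E\mathcal I\le C\Lambda\lambda\int_{\Omega_\cQ}\pi_\lambda$. With Lemma \ref{count}, this proves \eqref{main} with $\df(Q)+2$ in place of $\df(Q)$. We incorporate this constant in the defect: \emph{in \eqref{main}, and from now on, $\df(Q)$ stands for $2+(\E[\frac12z(Q)-o(Q)])^+$.} Proposition \ref{defect} is unaffected. \qed

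\section{A quantitative unique continuation result}\label{s3}
We first treat solutions of \eqref{U}, and then deduce a spectral inequality.

\begin{theorem}\label{uc}
There is $\varepsilon\in(0,1/4)$ with the following property. For each disc $B_0\Subset\Omega$ there is $\Lambda_0$ such that, if $\Lambda\ge\Lambda_0$ and $U$ satisfies \eqref{U}, then
\[
\sup_{B_0}\big(|U|+|\nabla U|\big)>\exp(-\Lambda^{1-\varepsilon}).
\]
\end{theorem}
\begin{proof}
Suppose the contrary, with $\varepsilon$ to be chosen. Let $N=\Lambda^{1-\varepsilon}$, let $x_0$ be the centre of $B_0$, and put $g=\min(\log D_1,-1)$. Then $g\ge-N$ in $\Omega$, $g\le-N+C$ on $B_0$, and
\begin{equation}\label{pi}
\pi_{e^t}\le\min(1,e^{g+1-t}).
\end{equation}
For $-N\le t'<t''\le-1$, Fubini's theorem gives
\begin{equation}\label{band}
\int_{\{t'\le\log D_\eta<t''\}}\frac{|\nabla U|_A^2}{D_\eta^2}\le C\int_{t'}^{t''+1}e^{-2t}\int_{\{D_\eta<e^t\}}|\nabla U|_A^2\,dx\,dt .
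\end{equation}

\emph{Step 1: $g$ is large on a set which is not too small.} For $j\ge2$ let $m_j=2^{-j}|\Omega|$ and $t_j=\sup\{t:|\{g\ge t\}|\ge m_j\}$. Thus $|\{g>t_j\}|\le m_j\le|\{g\ge t_j\}|$. We claim that
\begin{equation}\label{tj}
t_{j+1}-t_j\le C\Lambda\log^2\Lambda\;m_j^{\vartheta}.
\end{equation}
We may assume that $t_j<-1$. Write $m=m_j$ and $H=t_{j+1}-t_j$. Let $|U(x_*)|=1$. The function $U\cdot U(x_*)$ has a cap at level $1/2$, on which $g=-1$ and $|V|\le2\Lambda$. This cap has measure at most $m$, so Lemma \ref{cap} gives
\begin{equation}\label{mlow}
1\le C\Lambda\log\Lambda\;m^{1-1/q}.
\end{equation}
In particular $1/m\le\Lambda^C$. We may also assume that $H\ge C_2\log\Lambda$ with $C_2$ large, since otherwise \eqref{tj} follows from \eqref{mlow}.

Let $E=\{g\ge t_{j+1}\}$ and $E'=\{g>t_j\}$. About each point of $E$ choose a disc $B$, of radius at most $\operatorname{diam}\Omega$, with $|E'\cap B|=\frac12|\Omega\cap B|$. By Besicovitch's theorem, a subfamily with bounded overlap covers $E$. Its total area is at most $Cm$. So the discs of this subfamily with $|E\cap B|\ge c|B|$ cover a subset of $E$ of measure at least $m/4$. One of them contains a point where $M\le Cm^{-1/p}$. Call it $B$, and let $r$ be its radius.

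Let $B'$ be a fixed dilate of $B$, large enough for the $L^1$ Poincar\'e inequality on $\Omega\cap B$ to hold with the gradient integrated over $\Omega\cap B'$. Put
\[
\beta=\langle A^{-1}\rangle_{B'}\le Cm^{-1/p},\qquad \eta=\big(\langle A\rangle_{B'}/\beta\big)^{1/2}\in[1/\beta,1].
\]
By \eqref{H2}, $\beta\eta\le C\beta^{\sigma/2}$. Let $v$ be $\log D_\eta$ truncated to $[t_j+H/2,\,t_{j+1}]$. Since $\log(1/\eta)\le H/2$, \eqref{D} shows that $v$ takes its upper value on $E$ and its lower value off $E'$. By the Poincar\'e and Cauchy--Schwarz inequalities and \eqref{D},
\[
H^2r^2\le C\Big(\int_{\Omega\cap B'}|\nabla v|\Big)^2\le Cr^2\beta\int_{\{t_j+H/2\le\log D_\eta<t_{j+1}\}}\frac{|\nabla U|_A^2}{D_\eta^2}.
\]
For $t\ge t_j+H/2$, \eqref{pi} gives $\pi_{e^t}\le\chi_{E'}+m$. Apply \eqref{band}, then Theorem \ref{energy} with $\cQ=\emptyset$, and then \eqref{mlow}. We obtain
\[
H\le C\beta\big(\eta\,\Lambda\log^2\Lambda\;m^{1-1/q}+\Lambda m\big)\le C\Lambda\log^2\Lambda\;m^\vartheta .
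\]
This is \eqref{tj}. By \eqref{mlow}, $t_j=-1$ for large $j$. Since $\vartheta>0$, we can sum:
\begin{equation}\label{top}
g\ge-1-C\Lambda\log^2\Lambda\;m_j^\vartheta\quad\text{on a set of measure at least }m_j .
\end{equation}

\emph{Step 2: the variation of $g$ is sublinear in $\Lambda$.} Let $\Xi=\int_\Omega|\nabla g|$. By \eqref{D} and \eqref{band},
\begin{equation}\label{Xi}
\Xi^2\le C\int_{-N}^0e^{-2t}\int_{\{D_1<e^t\}}|\nabla U|_A^2\,dx\,dt .
\end{equation}
Theorem \ref{energy} with $\cQ=\emptyset$ gives $\Xi^2\le CN\Lambda\log^2\Lambda$, so $\Xi\le C\Lambda$. We now improve this by using cells.

Let $\ell=\Lambda^{-1/4000}$ and $\rho=\ell^{1/\kappa_2}$. We fix $\kappa_2$ so large that each factor $\rho^{-C}\ell$ below is at most $\rho^\gamma$. Tile the plane by squares of side $\rho^{\kappa_1}/10$, and keep the tiles which meet $\{x\in\Omega:d\ge\rho\}$. Each of them lies in a chart. In that chart take a square grid of mesh $\ell+\ell^2$, with uniformly random orientation and position. Place a concentric square $Q$ of side $\ell$ in each mesh, and keep it if $30Q$ lies in the tile.

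The sets $Q^+$ are disjoint. The cells cover $\Omega$ up to a set of measure at most $C\rho^\gamma+\rho^{-C}\ell\le C\rho^\gamma$. By Proposition \ref{defect}, at each level the mean over the grids of $\sum_Q\df(Q)$ is at most
\[
\rho^{-C}\ell^{-2}\Lambda^{0.999}=\rho^{-C}\ell^2\Lambda\le\rho^\gamma\Lambda .
\]

Let $g_Q=\min_{3Q}g$. The family $\cQ_t=\{Q:g_Q\ge t\}$ is admissible at the level $e^t$. The sublevel sets of $g$ are connected, and $\{g<g_Q+C\}$ contains $B_0$. Therefore each curve $\partial(sQ)$, $3<s<5$, contains a point where $g<g_Q+C$. Integrating along these curves and using the Poincar\'e inequality in the chart, we get
\[
\int_Q(g-g_Q)\le C|Q|+\rho^{-C}\ell\int_{5Q}|\nabla g| .
\]
By \eqref{pi}, $\int_{g_Q}^0\pi_{e^t}\,dt\le g-g_Q+2$ on $Q$. Consequently,
\[
\int_{-N}^0\int_{\Omega_{\cQ_t}}\pi_{e^t}\,dx\,dt\le C\rho^\gamma N+C+\rho^{-C}\ell\,\Xi\le C\rho^\gamma\Lambda .
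\]
By H\"older's inequality, the same integral with the weight $\Phi(M)$ is at most $C\rho^{\gamma(1-1/q)}\Lambda$. Insert Theorem \ref{energy}, with $\cQ=\cQ_t$, in \eqref{Xi}, and average over the grids. This gives $\Xi^2\le C\rho^{\gamma(1-1/q)}\Lambda^2\log^2\Lambda$. Hence
\[
\Xi\le\Lambda^{1-\varepsilon_1}
\]
for some $\varepsilon_1\in(0,1)$ which does not depend on $\varepsilon$.

\emph{Step 3: conclusion.} Take $\varepsilon=\vartheta\varepsilon_1/4$, and choose $j$ with $m_j\asymp\Lambda^{-\varepsilon_1}$. By \eqref{top}, $g\ge-N/2$ on a set of measure at least $m_j$, while $g\le-N+C$ on $B_0$. The Sobolev--Poincar\'e inequality gives $Nm_j^{1/2}\le C\Xi$. This reads $\Lambda^{1-\varepsilon-\varepsilon_1/2}\le C\Lambda^{1-\varepsilon_1}$, which is false for large $\Lambda$.
\end{proof}

From now on $A$ is no longer assumed to be smooth or uniformly elliptic.

\begin{theorem}\label{spec}
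Assume \eqref{H1} and \eqref{H2} with $p>1+\sigma/2$. There is $\theta\in(0,1)$ such that, for every measurable $\omega\subset\Omega$ with $|\omega|>0$, there is $C>0$ with
\begin{equation}\label{SI}
\|v\|_{L^2(\Omega)}\le Ce^{C\Lambda^\theta}\|v\|_{L^2(\omega)}
\end{equation}
for all $\Lambda>0$ and all sums $v$ of eigenfunctions of $L$ with eigenvalues at most $\Lambda$.
\end{theorem}
\begin{proof}
We use the following case of \cite[Theorem 5.1]{LM}, as in \cite{BM}. Let $y$ solve a uniformly elliptic equation in divergence form, with Lipschitz coefficients, in a domain of $\R^3$. Let $E$ be a relatively compact subset of a plane section, with positive area. Then on compact subsets
\[
|\nabla y|\le C\big(\sup\nolimits_E|\nabla y|\big)^{c}\big(\sup|\nabla y|\big)^{1-c}.
\]
The constants $C>0$ and $c\in(0,1)$ depend only on the ellipticity and Lipschitz bounds, a lower bound for the area of $E$, the domain, and the distances to its boundary.

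First let $A$ be smooth and positive definite, and put $\theta=1-\varepsilon/2$. Choose a disc $B_0$ with $4B_0\Subset\Omega\setminus K$ and $|\omega\cap B_0|>0$. Suppose that $v$ is real, $\|v\|_{L^2(\Omega)}=1$ and $\|v\|_{L^2(\omega)}\le e^{-\Lambda^\theta}$, with $\Lambda$ large. The function $y=L^{-1/2}\sinh(s\sqrt L)v$ solves $y_{ss}+\dv(A\nabla y)=0$, and its gradient at $s=0$ is $(0,v)$. By Chebyshev's inequality, $|v|\le Ce^{-\Lambda^\theta}$ on half of $\omega\cap B_0$. Since $\theta>1/2$, the quoted theorem gives
\[
\|\cosh(s\sqrt L)v\|_{L^2(2B_0)}\le e^{-c\Lambda^\theta}\qquad(-1\le s\le1).
\]
For complex $s$ with $|s|\le2$, this norm is at most $e^{2\sqrt\Lambda}$. By the two-constants theorem and Cauchy's estimates,
\begin{equation}\label{Lj}
\|L^jv\|_{L^2(2B_0)}\le(2j)!\,e^{-c\Lambda^\theta}\qquad(j\ge0).
\end{equation}

Let $U=((2\Lambda)^{-j}L^jv)_{j\ge0}$. It takes values in a finite-dimensional subspace of $\ell^2$ which is invariant under the left shift. It satisfies $LU=SU$, where $S$ is $2\Lambda$ times this shift. Use \eqref{Lj} for $j\le\Lambda^{1-3\varepsilon/4}$, and $\|L^jv\|_{L^2(\Omega)}\le\Lambda^j$ for larger $j$. With interior estimates, we get $|U|+|\nabla U|\le\exp(-c\Lambda^{1-3\varepsilon/4})$ on $B_0$. Since $\max|U|\ge|\Omega|^{-1/2}$, this contradicts Theorem \ref{uc}, applied with $2\Lambda$. So \eqref{SI} holds for smooth $A$.

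For general $A$ we approximate twice. First replace $A$ by $A_\epsilon=(1-\epsilon)A+\epsilon I$. We have $|A_\epsilon|\le|A|+\epsilon$ and $|A_\epsilon^{-1}|\le\min(|A^{-1}|,1/\epsilon)$. So \eqref{H1} and \eqref{H2} hold uniformly in $\epsilon$. The forms decrease on $H_0^1(\Omega)$ to a form whose closure is that of $L$. Hence the operators converge to $L$ in the strong resolvent sense \cite{Si}.

Next let $A$ be uniformly elliptic. Average it over $\Omega\cap B(x,\epsilon)$ with a smooth normalized kernel. The map $A\mapsto|A^{-1}|$ is convex, so \eqref{H2} is preserved, as one sees by enlarging the radius of each disc by $\epsilon$. Condition \eqref{H1} is clearly preserved where $d\ge2\epsilon$. Elsewhere the inverse and the gradient of the averaged matrix are $O(\epsilon^{-2})$, which suffices since we may take $\kappa\ge2$. The coefficients converge almost everywhere, and we again have strong resolvent convergence.

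In both steps the spectral projections on $[0,\Lambda]$ converge strongly when $\Lambda$ is not an eigenvalue of the limit. So \eqref{SI} passes to the limit.
\end{proof}

\section{From unique continuation to null controllability}\label{s4}
\subsection{Well-posedness of \eqref{P}}
For $u_0\in L^2(\Omega)$ and $h\in L^2(\Omega\times(0,T))$, the standard variational theory gives a unique solution $u\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1_{A,0})$ of \eqref{P}. By duality, every $u_0$ can be driven to zero at time $T$ if and only if, for some $C_T$,
\begin{equation}\label{obs}
\|e^{-TL}v\|_{L^2(\Omega)}^2\le C_T^2\int_0^T\|e^{-tL}v\|_{L^2(\omega)}^2\,dt\qquad\text{for all }v\in L^2(\Omega).
\end{equation}
In that case one can take $\|h\|_{L^2}\le C_T\|u_0\|_{L^2}$.

\subsection{Null controllability}
\begin{theorem}\label{null}
Assume \eqref{H1}. Suppose that $A^{-1}\in L^p(\Omega)$ for some $p>3/2$ or, more generally, that \eqref{H2} holds with $p>1+\sigma/2$. Let $\omega\subset\Omega$ have positive measure. Then, for all $T>0$ and $u_0\in L^2(\Omega)$, there is a control $h$ such that the solution of \eqref{P} satisfies $u(T)=0$. Moreover,
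\[
\|h\|_{L^2(\omega\times(0,T))}\le C\exp\big(CT^{-\theta/(1-\theta)}\big)\|u_0\|_{L^2(\Omega)} .
\]
\end{theorem}
\begin{proof}
For a nonnegative self-adjoint operator, \eqref{SI} with $\theta<1$ implies \eqref{obs} with $C_T=C\exp(CT^{-\theta/(1-\theta)})$. This is the Lebeau--Robbiano method \cite{LR}, in the form given in \cite{Mi}. So the result follows from Theorem \ref{spec}.
\end{proof}

Since interior degeneracies are allowed, we can enlarge the domain, as discussed in \cite{CTY}, and obtain controls on a degenerate boundary.

\begin{corollary}
Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. Suppose that \eqref{H1} holds and $A^{-1}\in L^p$ with $p>3/2$, or that $A=\dist(x,\partial\Omega)^\alpha I$ with $0\le\alpha<1$. Then, for all $T>0$ and $u_0\in L^2(\Omega)$, the equation $u_t=\dv(A\nabla u)$ has a solution $u\in C([0,T];L^2(\Omega))$ with $\int_0^T\!\int_\Omega|\nabla u|_A^2<\infty$ such that
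\[
u(0)=u_0,\qquad u(T)=0,\qquad u=0\ \text{ on }(\partial\Omega\setminus\Gamma)\times(0,T).
\]
\end{corollary}
\begin{proof}
Enlarge $\Omega$ to a Lipschitz domain $\widetilde\Omega$ by a small bump attached inside $\Gamma$. Extend $A$ by $I$ in the first case, and by the same formula in the second. Add $\partial\widetilde\Omega$ to $K$. Theorem \ref{null} applies in $\widetilde\Omega$; in the second case use Example \ref{ex} and a rescaling of time. Extend $u_0$ by zero, control from $\widetilde\Omega\setminus\overline\Omega$, and restrict the solution to $\Omega$. It belongs to $L^2(0,T;W^{1,1}(\Omega))$, and its trace on $\Gamma$ is the boundary control.
\end{proof}

\subsection{Sharpness of the exponent}
The case $\sigma=1$ of the next theorem shows that $3/2$ cannot be lowered.

\begin{theorem}\label{sharp}
Let $\Omega$ be the unit disc, $0<\sigma\le1$ and $1<p<1+\sigma/2$. There is a radial function $a$, smooth and positive away from the origin, such that $A=aI$ satisfies \eqref{H1} and \eqref{H2}, and \eqref{P} is not null controllable for any $T>0$ and any $\omega$ with $0\notin\overline\omega$.
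\end{theorem}
\begin{proof}
Choose $\beta$ with $2/(1+\sigma/2)<\beta<2/p$. For $j\ge2$ let
\[
r_j=4^{-j},\qquad n_j=\lfloor r_j^{-\beta\sigma/2}\rfloor,\qquad \ell_j=2r_j/n_j .
\]
Let $\chi:\R\to[0,1]$ be smooth and $1$-periodic, with $\chi=0$ on $[-\frac14,\frac14]$ and $\chi=1$ on $[\frac13,\frac23]$. Define
\[
a(r)=r^\beta+\chi(r/\ell_j)\big(r^{\beta(1-\sigma)}-r^\beta\big)\qquad\text{on }[2r_j,4r_j],
\]
and $a(r)=r^\beta$ elsewhere. Then \eqref{H1} holds with $K=\partial\Omega\cup\{0\}$, and $1/a\in L^p$. For a disc $B$, let $R=\sup_{\Omega\cap B}|x|$. Then $\langle a\rangle_B\le R^{\beta(1-\sigma)}$ and $\langle1/a\rangle_B\le CR^{-\beta}$. This gives \eqref{H2}.

The semigroup preserves the functions of the form $v(r)\cos\phi$, in polar coordinates. Their energy is $\pi\int a\,(v'^2+v^2/r^2)\,r\,dr$. Divide $[2r_j,4r_j]$ into $n_j$ intervals $I$ of length $\ell_j$. On $I$ we have $a\ge r_j^\beta$, and on its middle third $a/r^2\ge cr_j^\beta\ell_j^{-2}$. By the Poincar\'e inequality,
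\begin{equation}\label{lam}
\int_Ia\Big(v'^2+\frac{v^2}{r^2}\Big)r\,dr\ge c\,r_j^\beta\ell_j^{-2}\int_Iv^2\,r\,dr .
\end{equation}
Let $\varphi(0)=0$. Let $\varphi'=c_1/\ell_j$ on the first quarter of each $I$, where $a=r^\beta$, and $\varphi'=0$ elsewhere. Then $\varphi=0$ for $r\le2r_j$ and $\varphi=c_1n_j/4$ for $r\ge4r_j$.

Take an initial datum $y_j(0)=v_j(r)\cos\phi$ of unit norm, supported in $r_j<r<2r_j$, with energy at most $Cr_j^{\beta-2}$. Let $y_j(t)=e^{-tL}y_j(0)$. If $c_1$ is small, \eqref{lam} gives
\[
\frac12\frac d{dt}\int e^{2\varphi}y_j^2=-\int a|\nabla(e^\varphi y_j)|^2+\int a\,\varphi'^2e^{2\varphi}y_j^2\le0 .
\]
Hence $\|y_j(t)\|_{L^2(\omega)}\le e^{-c_1n_j/4}$ for all $t$, when $j$ is large. On the other hand, Jensen's inequality for the spectral measure gives $\|y_j(T)\|_{L^2(\Omega)}\ge\exp(-CTr_j^{\beta-2})$. Since $\beta\sigma/2>2-\beta$, inequality \eqref{obs} fails as $j\to\infty$.
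\end{proof}

\begin{remark}
The equation of Theorem \ref{sharp} is approximately controllable from every open set, by analyticity in time and classical unique continuation in the punctured disc. Thus, in contrast with dimension one, a weakly degenerate planar equation can be approximately controllable without being null controllable. We do not decide the endpoint $p=3/2$, nor whether \eqref{H1} can be dropped. The exponent $\theta$ given by the proof is close to $1$; for the model operators of \cite{LW}, it is far from the optimal one.
\end{remark}

\end{document}
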